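\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{Vertex connectivity augmentation is hard even with slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of vertex connectivity augmentation consists of a graph $G$, a set $L$ of links, a target $\lambda$, and a budget $k$, and asks whether $k$ of the links can make $G$ $\lambda$-vertex-connected.
For edge connectivity, a constant amount of slack in the target removes the NP-hardness: Hershkowitz, Klein, and Zenklusen [STOC'24] showed that if $k$ links can reach edge connectivity $\lambda$, then $k$ links that reach $\lambda-10$ can be found in polynomial time.

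We prove that vertex connectivity admits no such theorem unless $\mathrm{P}=\mathrm{NP}$.
For every $\eps>0$ and every sufficiently large fixed $\lambda$, it is NP-hard to reach vertex connectivity $\lambda-c_\eps\sqrt{\lambda}$ with $(1+1/\ee-\eps)k$ links, given that $k$ links can reach $\lambda$.
The same holds in directed graphs.
We also show, unconditionally, that an undirected solution no larger than the optimum of the cut relaxation may have to lose a constant fraction of the connectivity.
\end{abstract}

\section{Introduction}

Connectivity augmentation asks for few new edges that make a given network tolerate a prescribed number of failures.
Since the work of Eswaran and Tarjan~\cite{ET76}, such problems have been studied through exact algorithms~\cite{WN87,FJ95,JJ05,Veg11}, parameterized algorithms~\cite{MV15,CR26,KT26}, and approximation algorithms~\cite{FJ81,CV14,Nut22,TZ23,BN26a,BN26b}.
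This paper asks whether the NP-hard variants become tractable when the algorithm may fall somewhat short of the prescribed connectivity.

The input of \emph{vertex connectivity augmentation} is a graph $G$, a set $L$ of non-edges of $G$ called \emph{links}, and integers $\lambda$ and $k$.
A solution is a set $F\subseteq L$ of at most $k$ links such that $G\cup F$ is $\lambda$-vertex-connected.
In \emph{edge connectivity augmentation}, $G\cup F$ must be $\lambda$-edge-connected instead.
Giving cost $0$ to the edges and cost $1$ to the links makes these special cases of the minimum-cost $\lambda$-connected spanning subgraph problems.

Both problems are NP-hard for $\lambda=2$.
Korhonen and Thorup~\cite{KT26} recently showed that both are fixed-parameter tractable, with running time $2^{O(k\log(k+\lambda))}n^{O(1)}$ for vertex connectivity and $2^{O(k\log k)}n^{O(1)}$ for edge connectivity.
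When $k$ is large, one has to relax either the budget or the target.

If the budget is relaxed, both problems have constant-factor approximations.
For vertex connectivity, Cheriyan and V\'egh~\cite{CV14} obtained ratio $6$ and Nutov~\cite{Nut22} ratio $4+\eps$ when $n$ is large compared to $\lambda$.
Belgi and Nutov~\cite{BN26b} obtained ratio $23$ for all $n$ and $\lambda$, and ratio $12$ in directed graphs.
Kortsarz, Krauthgamer, and Lee~\cite{KKL04} proved that the problem is APX-hard.

If the target is relaxed, much stronger guarantees are known for edge connectivity.
Hershkowitz, Klein, and Zenklusen~\cite{HKZ24} gave a polynomial-time algorithm that finds a $(\lambda-10)$-edge-connected spanning subgraph whose cost is at most the optimum of the cut relaxation for $\lambda$.
The constant $10$ was later reduced~\cite{NC25,KS25}.
So for edge connectivity, all of the hardness is in the last few units of the target.
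The same is true for vertex connectivity when $G$ has no edges, where Nutov~\cite{Nut13} showed that a loss of one suffices.
Maximizing vertex connectivity under a general cost budget is studied in~\cite{Samp26}.
The earlier hardness results that we know of do not survive a loss of one, so they leave open that a constant loss is enough for vertex connectivity in general.

Our main result rules this out.
The loss has to be polynomial in $\lambda$, even if the algorithm may also exceed the budget by $36$ percent.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c>0$ and $\lambda_0$ such that the following holds for every fixed integer $\lambda\ge\lambda_0$.
Given $G$, $L$, and $k$, it is NP-hard to distinguish between these two cases:
\begin{enumerate}
\item there is $F\subseteq L$ with $|F|\le k$ such that $G\cup F$ is $\lambda$-vertex-connected;
\item every $F\subseteq L$ such that $G\cup F$ has vertex connectivity at least $\lambda-c\sqrt{\lambda}$ satisfies $|F|>(1+1/\ee-\eps)k$.
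\end{enumerate}
\end{theorem}

The lower bound carries over to minimum-cost $\lambda$-vertex-connected spanning subgraph with costs in $\{0,1\}$.
As $\lambda$ is fixed, it also excludes running time $g(\lambda)n^{O(1)}$ for any function $g$.
Thus the parameter $k$ cannot be dropped from the vertex connectivity algorithm of~\cite{KT26}, even if the budget and the target are both relaxed to this extent.
A small change to the construction covers directed graphs.

\begin{theorem}\label{thm:directed}
Theorem~\ref{thm:main} also holds for directed graphs and directed links.
\end{theorem}

The guarantee of~\cite{HKZ24} is relative to a linear program.
For vertex connectivity, a guarantee of that kind fails by a larger margin and without any complexity assumption.
The relaxation is defined in Section~\ref{sec:lp}.

\begin{theorem}\label{thm:lp}
For every $\lambda\ge2$ there are an undirected graph $G$ and links $L$ whose cut relaxation has a finite optimum $\tau$, such that for every $\eps>0$ and every $F\subseteq L$ with $|F|\le(4/3-\eps)\tau$, the vertex connectivity of $G\cup F$ is at most $(1-\eps/6)\lambda$.
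\end{theorem}

Our results are lower bounds only.
We do not give an algorithm matching Theorem~\ref{thm:main}, and we do not settle the long-standing case where every non-edge is a link.

\paragraph{Outline of the reduction.}
We reduce from a gap version of maximum coverage.
A set is represented by a \emph{chain} of links, one for each of its elements, and an element is represented by a vertex that needs a link.
To make a chain useful only as a whole, we put the far endpoint of each link into the separator that the next link has to cross.
Thus, if the chain is bought only in part, its first missing link leaves a small separator uncrossed.

With one such gadget per choice and per element, every violation would cost just one unit of connectivity, and an algorithm with slack could ignore all of them.
We therefore arrange that violations add up.
We take $\delta^2$ copies of the coverage instance, indexed by the cells of a $\delta\times\delta$ grid.
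The copies of one choice along a row are merged into a clique, called a \emph{selector}, and the copies of one element along a column are merged into a clique, called a \emph{checker}.
Any $j$ violations within one clique then yield a single separator of size $\lambda-j$.
A row meets a column in only one cell, which lets us keep the chains from interfering with each other.

The merging has a price.
To put the endpoint of a link into a separator, we now have to put its whole checker there.
A selector does this for $\Theta(\delta)$ links, and a checker has $\delta$ vertices.
Hence $\lambda=\Theta(\delta^2)$, which is the source of the square root.

\paragraph{Comparison to earlier work.}
The coverage instance and its analysis are due to Feige~\cite{Fei98}; we only add a regrouping step, and include the proof because we need the precise structure.
Neutralizing a link by placing an endpoint in a separator, and padding separators with vertices of a large clique, are established techniques in hardness proofs for vertex connectivity~\cite{KKL04,LN09}.
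Separator vertices are also the reason for the dependence on $\lambda$ in~\cite{KT26}.
The example for Theorem~\ref{thm:lp} is built from the familiar half-integral triangle for edge cover.
The new ingredient is the grid of selectors and checkers, which makes violations add up at both ends of every link.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} fixes notation and introduces the class of graphs used in all constructions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:directed} and~\ref{thm:lp} in Section~\ref{sec:further}.
Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$.
Graphs are simple, and they are undirected except in Section~\ref{sec:directed}.
For a set $F$ of vertex pairs, $G\cup F$ is obtained by adding the pairs to $G$ as edges.
For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ that have a neighbor in $X$.
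To \emph{join} two disjoint vertex sets is to add all edges between them.

\subsection{Vertex connectivity}

A graph is \emph{$\mu$-vertex-connected} if it has more than $\mu$ vertices and remains connected after the deletion of any fewer than $\mu$ vertices.
Its \emph{vertex connectivity} is the largest such $\mu$.
A \emph{proper separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that $A\setminus B$ and $B\setminus A$ are non-empty and no edge runs between them.
A link \emph{crosses} $(A,B)$ if it has one endpoint in $A\setminus B$ and the other in $B\setminus A$.

\subsection{Clustered graphs}

Let $\lambda\ge2$.
A graph is \emph{$\lambda$-clustered} if its vertices are partitioned into a clique $H$, called the \emph{hub}, and at least three cliques called \emph{clusters}, with the following property.
Every cluster $K$ has a \emph{pad} $P_K\subseteq H$ with $|P_K|\ge\lambda/2$, the pads partition $H$, and the edges between $K$ and $H$ are exactly those joining $K$ to $P_K$.

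Edges between different clusters are unrestricted, so adding such edges keeps a graph $\lambda$-clustered.
Note that $|H|>\lambda$.
The connectivity of a clustered graph can be checked one cluster at a time.

\begin{lemma}\label{lem:clustered}
Let $G$ be $\lambda$-clustered and let $1\le\mu\le\lambda$.
Then $G$ is $\mu$-vertex-connected if and only if $|N_G(X)|\ge\mu$ for every non-empty set $X$ contained in a single cluster.
\end{lemma}
\begin{proof}
If $X$ is a non-empty subset of a cluster, then deleting $N_G(X)$ separates $X$ from the pads of the other clusters.
So the condition is necessary.

Conversely, suppose that $G-Q$ is disconnected and $|Q|<\mu$.
The clique $H\setminus Q$ lies in one component of $G-Q$.
Let $X$ be the vertex set of another component, so $X\cap H=\emptyset$ and $N_G(X)\subseteq Q$.
If $X$ met two clusters, then $Q$ would contain two pads and have size at least $\lambda$.
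Hence $X$ is contained in a single cluster, and $|N_G(X)|<\mu$.
\end{proof}

\subsection{Label cover}

A \emph{label cover} instance consists of a bipartite graph with sides $V_1,V_2$, alphabets $\Sigma_1,\Sigma_2$, and a map $\pi_e\colon\Sigma_1\to\Sigma_2$ for each edge $e$.
A \emph{labeling} $\sigma$ assigns to each vertex of $V_i$ a label in $\Sigma_i$.
It \emph{satisfies} the edge $e=vw$, where $v\in V_1$ and $w\in V_2$, if $\pi_e(\sigma(v))=\sigma(w)$.
The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling.
We use the following standard consequence of the PCP theorem and parallel repetition, in the regular form given by Feige.

\begin{theorem}[\cite{ALMSS98,Raz98,Fei98}]\label{thm:lc}
For every $\eta_0>0$ there are positive integers $d_1,d_2$ and alphabets $\Sigma_1,\Sigma_2$ for which the following problem is NP-hard.
Given a label cover instance over these alphabets in which every vertex of $V_i$ has degree $d_i$, distinguish between value $1$ and value at most $\eta_0$.
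\end{theorem}

\section{Vertex connectivity augmentation}\label{sec:main}

This section proves Theorem~\ref{thm:main}.
We first prepare the coverage problem.
We then build the graph and determine exactly which sets of links achieve a given connectivity.
Finally, we count the links in such sets.

\subsection{Coverage with disjoint groups}

An \emph{$(R,T,f)$-system} consists of a universe $\Omega$ and an indexed family of subsets of $\Omega$ that is partitioned into $m$ \emph{groups}, such that
\begin{itemize}
\item every group consists of $R$ pairwise disjoint sets,
\item every set has $T$ elements, and $|\Omega|=mT$, and
\item every element belongs to at most $f$ sets.
\end{itemize}
The system is \emph{perfect} if one can choose one set from each group so that the chosen sets partition $\Omega$.
It is \emph{$\eta$-sound} if for every real $t\ge0$, every subfamily of $tm$ sets leaves at least $(\ee^{-t}-\eta)|\Omega|$ elements uncovered.
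Here the subfamily may contain any number of sets from each group.

\begin{lemma}\label{lem:cover}
For every $\eta>0$ there are positive integers $R,T,f$ such that it is NP-hard to distinguish perfect $(R,T,f)$-systems from $\eta$-sound ones.
The systems may be assumed to have at least two groups.
\end{lemma}
\begin{proof}
Choose integers $q\ge1+3/\eta$ and $M\ge1$ with $(1-1/q)^M\le\eta/3$.
Take an instance from Theorem~\ref{thm:lc} with $\eta_0=\eta/(3q^2M^2)$.

We start with a family that has all of the required properties except disjointness within groups.
Let $\Omega_0$ consist of all tuples $(w,e_1,\dots,e_q,h)$, where $w\in V_2$, each $e_i$ is an edge at $w$, and $h\colon\Sigma_2\to[q]$ is a function.
For $v\in V_1$, $i\in[q]$, and $a\in\Sigma_1$, let
\[
S_{v,i,a}=\{(w,e_1,\dots,e_q,h)\in\Omega_0 \;:\; v\text{ is an endpoint of }e_i\text{ and }h(\pi_{e_i}(a))=i\}.
\]
Put $R=|\Sigma_1|$, $f=qR$, $T=d_1d_2^{q-1}q^{|\Sigma_2|-1}$, and $m_0=q|V_1|$.
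Each set has $T$ elements, and each element is in at most $f$ sets.
Since $|V_2|d_2=|V_1|d_1$, we have $|\Omega_0|=m_0T$.

If a labeling $\sigma$ satisfies all edges, then the $m_0$ sets $S_{v,i,\sigma(v)}$ partition $\Omega_0$.
Indeed, the only one that contains $(w,e_1,\dots,e_q,h)$ has $i=h(\sigma(w))$ and has $v$ equal to the endpoint of $e_i$ in $V_1$.

\begin{claim}\label{cl:sound}
If the value is at most $\eta_0$, then any $tm_0$ of the sets leave at least an $(\ee^{-t}-\eta)$-fraction of $\Omega_0$ uncovered.
\end{claim}
\begin{claimproof}
Let $\Lambda_i(v)$ be the set of labels $a$ for which $S_{v,i,a}$ is chosen.
Sample a uniform element of $\Omega_0$ by first choosing $w$, then independent uniform edges $e_i=v_iw$, and finally $h$.
By regularity, each $e_i$ is a uniform edge and each $v_i$ is uniform in $V_1$.
Therefore $\ell=\sum_{i=1}^q|\Lambda_i(v_i)|$ has expectation $qt$.

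Let $B_i=\pi_{e_i}(\Lambda_i(v_i))$.
Distinct indices $i,j$ \emph{collide} if $B_i\cap B_j\ne\emptyset$ and both $\Lambda_i(v_i)$ and $\Lambda_j(v_j)$ have size at most $M$.
Fix $i\ne j$ and consider the following random labeling, in which all choices are independent.
Each $v\in V_1$ takes a uniform label from $\Lambda_i(v)$.
Each $w\in V_2$ picks a uniform edge $e'=v'w$ and a uniform $a'\in\Lambda_j(v')$, and takes the label $\pi_{e'}(a')$.
If a list is empty, an arbitrary label is used.
For a uniform edge $e$, with $e'$ the edge picked by its endpoint in $V_2$, the pair $(e,e')$ is distributed as $(e_i,e_j)$.
Conditioned on a collision, $e$ is satisfied with probability at least $1/M^2$.
So $i$ and $j$ collide with probability at most $M^2\eta_0$, and some pair collides with probability at most $\eta/3$.

Now fix $w,e_1,\dots,e_q$ with no collision.
The element is uncovered exactly when $h(b)\ne i$ for all $i\in[q]$ and $b\in B_i$.
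If $\ell\le M$, then the sets $B_i$ are pairwise disjoint, so this happens with probability at least $(1-1/q)^\ell$ over the choice of $h$.
If $\ell>M$, then $(1-1/q)^\ell\le\eta/3$.
In both cases the probability is at least $(1-1/q)^\ell-\eta/3$.
Accounting for collisions and using convexity, the uncovered fraction is at least
\[
\mathbb{E}\big[(1-1/q)^\ell\big]-2\eta/3\;\ge\;(1-1/q)^{qt}-2\eta/3 .
\]
Finally, $(1-1/q)^{qt}\ge\ee^{-t}\ee^{-t/(q-1)}\ge\ee^{-t}-t\ee^{-t}/(q-1)\ge\ee^{-t}-\eta/3$.
\end{claimproof}

To obtain disjointness, we take $R$ copies of this family and form the groups diagonally.
Identify $\Sigma_1$ with $\mathbb{Z}_R$, and let $\Omega=\Omega_0\times\mathbb{Z}_R$.
For $v\in V_1$, $i\in[q]$, and $j\in\mathbb{Z}_R$, create the group
\[
\big\{\,S_{v,i,a}\times\{j-a\}\;:\;a\in\mathbb{Z}_R\,\big\}.
\]
Each set of each copy occurs in exactly one group.
The sets of a group lie in different copies, so they are disjoint.
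This is an $(R,T,f)$-system with $m=Rm_0\ge2$ groups, and it can be constructed in polynomial time.

If $\sigma$ satisfies all edges, then choosing $a=\sigma(v)$ in every group partitions every copy, so the system is perfect.
Suppose instead that the value is at most $\eta_0$.
A subfamily of $tm$ sets has $t_jm_0$ sets in copy $j$, where the numbers $t_j$ have average $t$.
By Claim~\ref{cl:sound} and convexity, it leaves at least an $(\ee^{-t}-\eta)$-fraction of $\Omega$ uncovered.
\end{proof}

\subsection{Selectors and checkers}\label{sec:construction}

Fix an $(R,T,f)$-system with $m\ge2$ groups, and list the elements of each set $S$ as $u_1(S),\dots,u_T(S)$.
Let $\delta\ge1$ and $\lambda$ be integers with
\begin{equation}\label{eq:lambda}
\lambda\ge2(RT+f+1)\delta^2 .
\end{equation}
We construct a $\lambda$-clustered graph $G$ and a set of links $L$.
Throughout, $r\in[\delta]$ is a row and $s\in[\delta]$ is a column.

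\paragraph{Checkers.}
For every $u\in\Omega$ and every column $s$, there is a cluster $C_{u,s}=\{y_{u,r,s}:r\in[\delta]\}$, called a \emph{checker}.

\paragraph{Selectors.}
For every group $g$ and every row $r$, there is a cluster $W_{g,r}$, called a \emph{selector}.
It is the disjoint union of
\begin{itemize}
\item $\delta$ \emph{roots} $x_{g,r,s}$, one for each column $s$, and
\item \emph{blocks} $Z_{S,r,s,i}$ of $\delta$ vertices each, one for each $S\in g$, column $s$, and $i\in[T-1]$.
\end{itemize}
We join each block $Z_{S,r,s,i}$ to the checker $C_{u_i(S),s}$.
There are no other edges between clusters.

\paragraph{Pads.}
The pad of a selector $W$ has $\lambda-|W|$ vertices.
The pad of a checker that is joined to $b$ blocks has $\lambda-\delta-b\delta$ vertices.
We have $|W|\le RT\delta^2$ and $b\le f\delta$, so by~\eqref{eq:lambda} every pad has at least $\lambda/2$ vertices.
The hub is a clique on the disjoint union of the pads.

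\paragraph{Links.}
Choose a vertex $z_{S,r,s,i}$ in each block $Z_{S,r,s,i}$, and set $z_{S,r,s,0}=x_{g,r,s}$, where $g$ is the group of $S$.
The \emph{chain} $(S,r,s)$ consists of the $T$ links
\[
\ell_{S,r,s,i}=\{\,z_{S,r,s,i-1},\;y_{u_i(S),r,s}\,\},\qquad i\in[T].
\]
We say that this chain \emph{starts} at the root $x_{g,r,s}$.
The set $L$ is the union of all chains.
The endpoint of a link in a selector is its \emph{tail}, the other endpoint is its \emph{head}, and the checker containing the head is its \emph{target}.

\medskip
The sets of a group are pairwise disjoint, so for fixed $g$ the map $(S,s,i)\mapsto C_{u_i(S),s}$ is injective on $g\times[\delta]\times[T]$.
This gives the property on which the analysis rests.
\begin{itemize}
\item[($*$)] The links with tails in one selector have pairwise distinct targets.
For $i<T$, the only vertices of this selector with a neighbor in the target of $\ell_{S,r,s,i}$ are those of $Z_{S,r,s,i}$.
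For $i=T$ there are none.
\end{itemize}
In particular, the tail of a link has no neighbor in its target.
So the links are non-edges of $G$, and different chains have no link in common.

\begin{lemma}\label{lem:neighborhoods}
Let $X$ be a non-empty subset of a cluster.
If the cluster is a checker, then $|N_G(X)|=\lambda-|X|$.
If it is a selector and $X$ contains exactly $\rho$ roots, then
\begin{equation}\label{eq:selector}
|N_G(X)|=\lambda-\rho+\sum_{\text{blocks }Z\text{ meeting }X}|Z\setminus X| .
\end{equation}
\end{lemma}
\begin{proof}
In a checker $C$, the neighborhood of $X$ consists of $C\setminus X$, the blocks joined to $C$, and the pad.
These have $\lambda-|X|$ vertices in total.

In a selector $W$, the set $W\setminus X$ and the pad contribute $\lambda-|X|$ neighbors.
Each block meeting $X$ contributes the $\delta$ vertices of a checker, and these checkers are distinct by~($*$).
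Substituting $|X|=\rho+\sum_Z|Z\cap X|$ gives~\eqref{eq:selector}.
\end{proof}

Let $F\subseteq L$.
A chain is \emph{complete} if all of its links are in $F$.
A root is \emph{violated} if no complete chain starts at it, and a vertex of a checker is \emph{violated} if it is not the head of any link in $F$.
Vertices of blocks are never violated.
The next lemma says that violations within a cluster add up, and that nothing else matters.

\begin{lemma}\label{lem:exact}
Let $F\subseteq L$ and let $\Delta$ be an integer with $0\le\Delta<\lambda$.
Then $G\cup F$ is $(\lambda-\Delta)$-vertex-connected if and only if every cluster contains at most $\Delta$ violated vertices.
\end{lemma}
\begin{proof}
Write $G'=G\cup F$, which is $\lambda$-clustered.
We first bound neighborhoods from below.

\begin{claim}\label{cl:lower}
If $X$ is a non-empty subset of a cluster and contains exactly $j$ violated vertices, then $|N_{G'}(X)|\ge\lambda-j$.
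\end{claim}
\begin{claimproof}
Suppose that $X$ lies in a checker.
For each of its $|X|-j$ non-violated vertices, pick a link of $F$ with that head.
By~($*$), the tails of these links lie in distinct selectors and are not in $N_G(X)$.
So Lemma~\ref{lem:neighborhoods} gives $|N_{G'}(X)|\ge\lambda-|X|+(|X|-j)$.

Suppose now that $X$ lies in a selector and contains $\rho$ roots.
For each of the $\rho-j$ non-violated roots in $X$, pick a complete chain $(S,r,s)$ starting at it.
Let $i\in[T]$ be the least index such that $i=T$ or $Z_{S,r,s,i}\not\subseteq X$.
By the choice of $i$, the tail of $\ell_{S,r,s,i}$ is in $X$.
There are two cases.
\begin{itemize}
\item If $i<T$ and $Z_{S,r,s,i}$ meets $X$, then this block contributes at least $1$ to the sum in~\eqref{eq:selector}.
\item Otherwise, by~($*$), no vertex of $X$ is adjacent in $G$ to the target of $\ell_{S,r,s,i}$.
Hence the head of this link is in $N_{G'}(X)\setminus N_G(X)$.
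\end{itemize}
Different roots of the selector have different columns $s$, so they yield different blocks and different heads.
Therefore $|N_{G'}(X)|\ge\lambda-\rho+(\rho-j)$.
\end{claimproof}

The bound is attained in every cluster that has a violation.

\begin{claim}\label{cl:upper}
If a cluster contains exactly $j\ge1$ violated vertices, then it has a non-empty subset $X$ with $|N_{G'}(X)|=\lambda-j$.
\end{claim}
\begin{claimproof}
In a checker, let $X$ be the set of violated vertices.
No link of $F$ is incident to $X$, so Lemma~\ref{lem:neighborhoods} applies directly.

In a selector $W_{g,r}$, define $X$ as follows.
For each violated root $x_{g,r,s}$, include the root, and include every block $Z_{S,r,s,i}$ with $S\in g$ such that $\ell_{S,r,s,1},\dots,\ell_{S,r,s,i}$ are all in $F$.
Then $X$ consists of $j$ roots and some entire blocks, so $|N_G(X)|=\lambda-j$ by~\eqref{eq:selector}.

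Consider a link $\ell_{S,r,s,i}\in F$ whose tail is in $X$.
By the definition of $X$, the root $x_{g,r,s}$ is violated and the first $i-1$ links of the chain $(S,r,s)$ are in $F$.
So its first $i$ links are in $F$.
The chain is not complete, hence $i<T$ and $Z_{S,r,s,i}\subseteq X$.
This block is joined to the target of the link, so the head already belongs to $N_G(X)$.
We conclude that $N_{G'}(X)=N_G(X)$.
\end{claimproof}

The lemma follows from Claims~\ref{cl:lower} and~\ref{cl:upper} and Lemma~\ref{lem:clustered}.
\end{proof}

\subsection{Putting things together}

We set the budget to $k=|\Omega|\delta^2=mT\delta^2$, which is the total number of vertices in checkers.

\begin{lemma}\label{lem:gap}
If the system is perfect, then there is $F\subseteq L$ with $|F|=k$ and no violated vertices.
If the system is $\eta$-sound, $0\le\gamma\le1$, and $F\subseteq L$ leaves at most $\gamma\delta$ violated vertices in every cluster, then $|F|\ge(1+1/\ee-\eta-2\gamma)k$.
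\end{lemma}
\begin{proof}
For a perfect system, take the chain $(S,r,s)$ for every set $S$ of the partition and all $r,s\in[\delta]$.
These chains have $mT\delta^2=k$ links.
No root is violated because every group has a chosen set, and no vertex of a checker is violated because the chosen sets cover $\Omega$.

Now consider the second statement.
For a cell $(r,s)$, let $\mathcal{C}_{r,s}$ be the family of sets $S$ for which the chain $(S,r,s)$ is complete.
Write $|\mathcal{C}_{r,s}|=t_{r,s}m$, and let $t$ be the average of the $\delta^2$ numbers $t_{r,s}$.
There are $tm\delta^2$ complete chains, and together they have $tk$ links.
Each of the $m\delta$ selectors has at least $(1-\gamma)\delta$ non-violated roots, and a complete chain starts at each of these.
Hence $t\ge1-\gamma$.

The vertex $y_{u,r,s}$ is the head of a link of a complete chain exactly when $\mathcal{C}_{r,s}$ covers $u$.
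By soundness and convexity, the number of vertices of checkers for which this fails is at least
\[
\sum_{r,s\in[\delta]}(\ee^{-t_{r,s}}-\eta)|\Omega|\;\ge\;(\ee^{-t}-\eta)k .
\]
At most $\gamma k$ of them are violated, since there are $|\Omega|\delta$ checkers.
Each of the others is the head of a link of $F$ that is in no complete chain, and these links are distinct.
Therefore
\[
|F|\ge(t+\ee^{-t}-\eta-\gamma)k .
\]
The function $t+\ee^{-t}$ is increasing for $t\ge0$, so $t\ge1-\gamma$ implies $t+\ee^{-t}\ge1-\gamma+1/\ee$.
\end{proof}

It remains to choose the constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$.
Let $\eta=\gamma=\eps/4$, and take $R,T,f$ from Lemma~\ref{lem:cover}.
Set
\[
\lambda_0=2(RT+f+1)\qquad\text{and}\qquad c=\frac{\gamma}{2\sqrt{\lambda_0}} .
\]
For $\lambda\ge\lambda_0$, let $\delta=\lfloor\sqrt{\lambda/\lambda_0}\rfloor\ge1$.
Then~\eqref{eq:lambda} holds.
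Also $\delta\ge\frac12\sqrt{\lambda/\lambda_0}$, so $c\sqrt{\lambda}\le\gamma\delta$.
Given an $(R,T,f)$-system, we construct $G$, $L$, and $k$ as above, in time polynomial in $m$ and $\lambda$.

If the system is perfect, then by Lemmas~\ref{lem:gap} and~\ref{lem:exact}, some $k$ links make $G$ $\lambda$-vertex-connected.
Suppose that it is $\eta$-sound and that $G\cup F$ has vertex connectivity at least $\lambda-c\sqrt{\lambda}$.
By Lemma~\ref{lem:exact} with $\Delta=\lfloor c\sqrt{\lambda}\rfloor$, every cluster has at most $\gamma\delta$ violated vertices.
Lemma~\ref{lem:gap} gives $|F|\ge(1+1/\ee-3\eps/4)k>(1+1/\ee-\eps)k$.
\end{proof}

\section{Directed graphs and the cut relaxation}\label{sec:further}

\subsection{Directed graphs}\label{sec:directed}

A digraph is $\mu$-vertex-connected if it has more than $\mu$ vertices and remains strongly connected after the deletion of any fewer than $\mu$ vertices.
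We write $N^+(X)$ and $N^-(X)$ for the sets of out-neighbors and in-neighbors of $X$ that lie outside $X$.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Start from the graph $G$ of Section~\ref{sec:construction}, and replace each edge by two opposite arcs.
Add all missing arcs from checkers to the hub, and all missing arcs from the hub to selectors.
Call the result $D$, and direct each link from its tail to its head.
It suffices to show that for every $F\subseteq L$ and $1\le\mu\le\lambda$, the digraph $D\cup F$ is $\mu$-vertex-connected if and only if $G\cup F$ is.

In $D\cup F$, we have $N^+(X)=N_{G\cup F}(X)$ whenever $X$ is contained in a selector, and $N^-(X)=N_{G\cup F}(X)$ whenever $X$ is contained in a checker.
If $G\cup F$ is not $\mu$-vertex-connected, then Lemma~\ref{lem:clustered} gives a non-empty set $X$ of one of these two kinds with fewer than $\mu$ neighbors.
Deleting them from $D\cup F$ destroys either all paths from $X$ to the pads of the other clusters, or all paths in the opposite direction.

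Conversely, suppose that $(D\cup F)-Q$ is not strongly connected, where $|Q|<\mu$.
The set $H\setminus Q$ is non-empty and strongly connected.
So some remaining vertex cannot reach it or cannot be reached from it.
In the first case, let $X$ be the set of all remaining vertices that cannot reach $H\setminus Q$, so that $N^+(X)\subseteq Q$.
Then $X$ avoids the hub and all checkers.
It meets only one selector, as otherwise $Q$ would contain two pads.
Hence $|N_{G\cup F}(X)|<\mu$, and $G\cup F$ is not $\mu$-vertex-connected by Lemma~\ref{lem:clustered}.
The second case is symmetric, with in-neighbors in place of out-neighbors and the roles of selectors and checkers exchanged.
\end{proof}

\subsection{The cut relaxation}\label{sec:lp}

The \emph{cut relaxation} of an undirected instance, following Frank and Jord\'an~\cite{FJ95}, minimizes $\sum_{\ell\in L}\xi_\ell$ over $\xi\in[0,1]^L$ subject to
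\[
\sum_{\ell\text{ crosses }(A,B)}\xi_\ell\;\ge\;\lambda-|A\cap B|\qquad\text{for every proper separation }(A,B)\text{ of }G.
\]
For Theorem~\ref{thm:lp} we need only checkers.
No block has to be joined to them, so they can have size linear in $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $\delta=\lfloor\lambda/2\rfloor\ge\lambda/3$.
Let $G$ be the $\lambda$-clustered graph with three clusters $C_i=\{y_{i,r}:r\in[\delta]\}$, $i\in[3]$, with pads of size $\lambda-\delta$, and with no edges between clusters.
The links are the edges of the $\delta$ disjoint triangles $y_{1,r}y_{2,r}y_{3,r}$.
Every non-empty $X\subseteq C_i$ has $|N_G(X)|=\lambda-|X|$.

We check that giving value $1/2$ to every link is feasible.
Let $(A,B)$ be a proper separation such that $Q=A\cap B$ has size less than $\lambda$.
As the hub is a clique, we may assume that it is contained in $B$.
Then $X=A\setminus B$ satisfies $N_G(X)\subseteq Q$, and it lies in one cluster because $Q$ cannot contain two pads.
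The $2|X|$ links incident to $X$ have distinct other endpoints, all outside $X\cup N_G(X)$.
Each of these links crosses $(A,B)$ unless its other endpoint is in $Q\setminus N_G(X)$.
So the crossing links have total value at least
\[
|X|-\tfrac12|Q\setminus N_G(X)|\;\ge\;|X|-\big(|Q|-\lambda+|X|\big)\;=\;\lambda-|Q| .
\]
It follows that $\tau\le3\delta/2$.

Now let $|F|\le(4/3-\eps)\tau$, so that $|F|\le(2-3\eps/2)\delta$.
Any $j$ links of one triangle touch at most $j+1$ vertices.
Hence $F$ touches at most $|F|+\delta\le(3-3\eps/2)\delta$ vertices, and some cluster has a set $X$ of at least $\eps\delta/2\ge\eps\lambda/6$ untouched vertices.
Since $|N_{G\cup F}(X)|=\lambda-|X|$, Lemma~\ref{lem:clustered} finishes the proof.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

A constant loss in the target makes edge connectivity augmentation tractable, whereas vertex connectivity augmentation stays hard to approximate under a loss of order $\sqrt{\lambda}$.

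The main open question is whether the square root is the true threshold.
Is there, for every $\eps>0$, a polynomial-time algorithm that uses $(1+\eps)k$ links and reaches vertex connectivity $\lambda-O_\eps(\sqrt{\lambda})$?
We do not know this even for a loss of $\eps\lambda$.
In undirected graphs, Theorem~\ref{thm:lp} shows that such an algorithm cannot be analyzed against the cut relaxation alone.
It would also be interesting to know whether $1+1/\ee$ is the best possible ratio when the loss tends to infinity but is $o(\sqrt{\lambda})$.
Finally, our reduction relies on $L$ being sparse.
When all non-edges are links, the complexity of the undirected problem for unbounded $\lambda$ remains open~\cite{JJ05,Veg11,KT26}.

\end{document}
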